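\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Square functions and contractive projections]
{Square functions and contractive projections of finite rank in Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lancien, Randrianantoanina and
Ricard that a norm one projection of finite rank on $H_p(\bbT)$,
$1\le p<\infty$, $p\ne2$, has rank one. One elementary argument handles
all exponents. It uses no duality, and it also proves the theorem for
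$0<p<1$.
\end{abstract}

\maketitle

\section{Introduction}

By the Hahn--Banach theorem, every one-dimensional subspace of a Banach
space is $1$-complemented, that is, it is the range of a contractive
projection. In $L_p(\bbT)$, $p\ge1$, conditional expectations provide
$1$-complemented subspaces of every finite dimension. Spaces of analytic
functions are more rigid. Wojtaszczyk \cite{W79} found strong
restrictions on contractive projections of finite rank on $H_\infty$ and
on the disc algebra. His conjecture about the spaces $H_p$ was settled by
Lancien, Randrianantoanina and Ricard.

\begin{theorem}\label{old} \cite[Theorem~3.1]{LRR}
If $1\le p<\infty$ and $p\ne2$, then every finite-dimensional
$1$-complemented subspace of $H_p$ has dimension at most one.
\end{theorem}

We know of two proofs, and each divides into two different arguments
according to whether $p$ is an even integer. When it is not, the proof in
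\cite{LRR} uses the duality map of $H_p$ (with a lifting theorem for
$p=1$), a dimension count in $L_1/H_{1,0}$, and a power series expansion.
When $p$ is even, it expands a polynomial identity to show that the
projection is orthogonal for the weight $|f|^{p-2}$, for every nonzero $f$
in the range, and then compares two such weights. The second proof is due
to Fu, Guo and Li \cite{FGL24}, who obtain much more, namely a description
of all contractive projections on these spaces. They derive
Theorem~\ref{old} from two theorems that extend contractive projections to
conditional expectations. One rests on the distributional Fourier
transform of $|z|^{p-1}\operatorname{sgn}z$. The other, for even $p$,
rests on an averaging identity for multipliers.

In this paper we remove the division into cases, together with these
tools. The idea is to replace $|f|$ in the weight $|f|^{p-2}$ by the
square function $S=(\sum|f_j|^2)^{1/2}$ of a family that spans the range.
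Orthogonality for the weight $S^{p-2}$ then comes from a single first
derivative. Since $S$ dominates every function to which we apply this
orthogonality, no singularity arises for any $p>0$. The whole proof
consists of Lemma~\ref{orth} and the argument in Section~3. In Section~4
we comment on its scope.

The ingredients have earlier sources. The comparison of two weights
through an eigenvector is taken from the even case of \cite{LRR}. It is
also the mechanism of the usual proof of the Hartman--Wintner theorem
\cite{HW54} that a nonscalar self-adjoint Toeplitz operator has no
eigenvalues. The averaging in Lemma~\ref{orth} is the device of
Marcinkiewicz and Zygmund \cite{MZ39} for extending operators to Hilbert
space valued functions. Weights of the form $S^{p-2}$ occur in Lewis's
change of density \cite{Le78} and in Raynaud's work on contractive
projections on Hilbert space valued $L_p$ \cite{Ra04}. Recently Arhancet
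\cite{Ar26} has compared inner products built from noncommutative square
functions to study $2$-contractive projections of finite rank on
noncommutative $L_p$-spaces. Our contribution is the observation that
square function weights make the eigenvector argument work in $H_p$ for
every $p\ne2$. No result of the papers just cited is used in the proof.

\section{Preliminaries}

Throughout, $0<p<\infty$, $m$ is normalized Lebesgue measure on $\bbT$,
and $z$ is the coordinate function. We regard $H_p$ as a subspace of the
complex space $L_p(m)$ through boundary values. Relations between
functions are meant almost everywhere. A linear projection $P$ on $H_p$ is
\emph{contractive} if $\|P\phi\|_p\le\|\phi\|_p$ for all $\phi\in H_p$.

Besides the inclusion $zH_p\subset H_p$, we need two classical facts.
\begin{enumerate}
\item[(A)] A nonzero element of $H_p$ is nonzero almost everywhere
\cite[Theorem~2.2]{Du}.
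\item[(B)] If $v\in L_1(m)$ is real and $\int vz^n\,dm=0$ for all
$n\ge0$, then $v=0$. Indeed, by conjugation all Fourier coefficients of
$v$ vanish.
\end{enumerate}

\begin{defn}
Let $Y\ne\{0\}$ be a finite-dimensional subspace of $H_p$. A
\emph{square function of $Y$} is a function
$$S=\big(|f_1|^2+\dots+|f_N|^2\big)^{1/2},$$
where $f_1,\dots,f_N$ span $Y$. They need not be linearly independent.
\end{defn}

Clearly $S\in L_p$, and $S>0$ by (A). Since $|f_j|\le S$, the quotient
$h/S$ is bounded for every $h\in Y$. In particular,
$S^{p-2}\phi\overline h=S^p(\phi/S)(\overline h/S)$ is integrable
whenever $h\in Y$ and $\phi/S$ is bounded.

\begin{lem}\label{orth}
Let $P$ be a contractive projection on $H_p$ with finite-dimensional range
$Y\ne\{0\}$, and let $S$ be any square function of $Y$. If $\phi\in H_p$
and $\phi/S$ is bounded, then
$$\int S^{p-2}\,\phi\,\overline h\,dm
 =\int S^{p-2}\,(P\phi)\,\overline h\,dm
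 \qquad\text{for all } h\in Y.$$
\end{lem}

\begin{proof}
By linearity and symmetry we may take $h=f_1$. Put $k=\phi-P\phi$. Then
$Pk=0$ and $k/S$ is bounded. For $a\in\bbC^N$ and $t\in\bbR$,
contractivity gives
$$\|a_1f_1+\dots+a_Nf_N\|_p^p
 \le\|a_1(f_1+tk)+a_2f_2+\dots+a_Nf_N\|_p^p.$$
We integrate this in $a$ with respect to surface measure $\sigma$ on the
unit sphere of $\bbC^N$. By unitary invariance and homogeneity, there is a
constant $c>0$ such that
$$\int\Big|\sum_j a_jx_j\Big|^p\,d\sigma(a)
 =c\Big(\sum_j|x_j|^2\Big)^{p/2}\qquad\text{for all }x\in\bbC^N.$$
Hence Fubini's theorem gives $\Phi(0)\le\Phi(t)$, where
\begin{align*}
\Phi(t)&=\int\big(|f_1+tk|^2+|f_2|^2+\dots+|f_N|^2\big)^{p/2}\,dm\\
&=\int\Big(1+2t\,\frac{\Re(k\overline{f_1})}{S^2}
 +t^2\,\frac{|k|^2}{S^2}\Big)^{p/2}S^p\,dm.
\end{align*}
Both fractions are bounded and $S^p$ is integrable, so we may
differentiate under the integral sign near $t=0$. Thus
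$$0=\Phi'(0)=p\,\Re\int S^{p-2}\,k\,\overline{f_1}\,dm.$$
The same argument with $ik$ in place of $k$ shows that the imaginary part
of the integral vanishes too.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
Let $0<p<\infty$, $p\ne2$. Every nonzero contractive projection of finite
rank on $H_p$ has rank one.
\end{theorem}

The second partial sum projection of a Schauder basis has rank two. So we
obtain the following consequence, which for $p\ge1$ is
\cite[Corollary~3.2]{LRR}.

\begin{cor}
For $0<p<\infty$, $p\ne2$, no Schauder basis of $H_p$ is monotone.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P$ be such a projection and let $S$ be a square function of its range
$Y$. Fix $f\in Y$. Then $T=(S^2+|f|^2)^{1/2}$ is also a square function of
$Y$, and we have two inner products on $Y$:
$$\langle g,h\rangle_S=\int S^{p-2}g\overline h\,dm,\qquad
 \langle g,h\rangle_T=\int T^{p-2}g\overline h\,dm.$$
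Since $Y$ is finite-dimensional, we can write
$\langle g,h\rangle_T=\langle g,Ah\rangle_S$ with $A$ a positive definite
operator on $(Y,\langle\cdot,\cdot\rangle_S)$. Let $h\ne0$ be an
eigenvector of $A$, with eigenvalue $\lambda>0$. The real function
$w=T^{p-2}-\lambda S^{p-2}$ then satisfies
\begin{equation}\label{eigen}
\int w\,g\,\overline h\,dm=0\qquad\text{for all }g\in Y.
\end{equation}

Let $n\ge0$. As $|z^nh|=|h|$, Lemma~\ref{orth} applies to $\phi=z^nh$,
both with $S$ and with $T$. Together with \eqref{eigen} it gives
$$\int w\,|h|^2z^n\,dm=\int w\,P(z^nh)\,\overline h\,dm=0.$$
The function $w|h|^2$ is real and integrable, so it vanishes by (B). Then
$w=0$ by (A), that is,
$$\Big(1+\frac{|f|^2}{S^2}\Big)^{(p-2)/2}=\lambda.$$
Since $p\ne2$, we conclude that \emph{$|f|^2/S^2$ is constant for every
$f\in Y$}.

Now take $f,g\in Y$ with $g\ne0$. The polarization identity
$4f\overline g=\sum_{j=0}^3i^j|f+i^jg|^2$ shows that $f\overline g/S^2$ is
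constant. Dividing by the nonzero constant $|g|^2/S^2$, we find that $f/g$
is constant. Hence $\dim Y=1$.
\end{proof}

\section{Comments}

The range $0<p<1$ in Theorem~\ref{main} is not treated in \cite{LRR} or
\cite{FGL24}. For these exponents, Fu, Guo and Li
\cite[Theorem~1.3]{FGL25} proved that a contractive projection on $H_p$
which fixes $1$ and maps every monomial to a bounded function is either
the identity or the map $\phi\mapsto\phi(0)$. They conjectured that the
assumption on monomials is superfluous. Theorem~\ref{main} confirms this
for projections of finite rank. Indeed, the range must then consist of the
constants, and Lemma~\ref{orth} with $S=h=1$ gives $P\phi=\phi(0)$ for
polynomials $\phi$, hence by density for all $\phi\in H_p$.

\smallskip

Analyticity entered the proof only through (A) and the supply of
multipliers $z^n$. We have therefore proved a more general statement.

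\begin{prop}\label{general}
Let $\mu$ be a probability measure, let $0<p<\infty$, $p\ne2$, and let $X$
be a linear subspace of the complex space $L_p(\mu)$. Assume that
\begin{enumerate}
\item[(a)] every nonzero element of $X$ is nonzero almost everywhere;
\item[(b)] if $v\in L_1(\mu)$ is real and $\int vu\,d\mu=0$ for every
$u\in L_\infty(\mu)$ with $uX\subset X$, then $v=0$.
\end{enumerate}
Then every nonzero contractive projection of finite rank on $X$ has rank
one.
\end{prop}

\begin{proof}
Repeat the proofs of Lemma~\ref{orth} and Theorem~\ref{main}, with (a) and
(b) in place of (A) and (B), and with the multipliers $u$ in place of
$z^n$.
\end{proof}

Condition (b) cannot be dropped. The space $H_p(\bbT^2)$ satisfies (a),
but for $p\ge1$ it has the contractive projection
$$P\phi(z_1,z_2)
 =\int_\bbT\phi(\zeta z_1,\zeta z_2)\,\overline\zeta\,dm(\zeta)$$
onto the span of $z_1$ and $z_2$ (cf.\ \cite[Proposition~4.1]{LRR}). Here
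(b) fails, because the real function $\Re(z_1\overline{z_2})$ annihilates
$H_\infty(\bbT^2)$.

\end{document}
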